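\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,tikz}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\tLG}{\mathrm{top}_{\mathrm{LG}}}
\newcommand{\lev}{\overleftarrow{\mathrm{ev}}}
\newcommand{\rev}{\overrightarrow{\mathrm{ev}}}
\newcommand{\lcoev}{\overleftarrow{\mathrm{coev}}}
\newcommand{\rcoev}{\overrightarrow{\mathrm{coev}}}

\title[Murasugi-sum multiplicativity from a half twist]{A short proof that the top coefficient of the Links-Gould invariant is Murasugi-sum multiplicative}
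\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anghel, L\'opez Neumann and van der Veen that the top coefficient of the Links-Gould invariant is multiplicative under Murasugi sums. The key point is that the operator of a half-twisted band has a leading term of rank at most one. The proof needs no universal invariants, PBW expansions, skein relations or computer calculations, and it treats connected and disconnected surfaces at the same time.
\end{abstract}

\maketitle

\section{Introduction}

The Links-Gould invariant \cite{LG} assigns a polynomial $LG(L;q,p)\in\Z[q^{\pm1},p^{\pm1}]$ to each oriented link $L\subset S^3$. It comes from a family of four-dimensional modules $V_\alpha$ over the quantum supergroup $U_q(\fsl(2|1))$, and $p=q^{2\alpha+1}$ records the parameter of the family.
\medskip

The variable $p$ is closely tied to Seifert surfaces. Here a \emph{Seifert surface} is a compact oriented surface $\Sigma\subset S^3$ without closed components, possibly disconnected. No power of $p$ above $p^{1-\chi(\Sigma)}$ occurs in $LG(\partial\Sigma)$ \cite{KT,LNV:plumbing,GL}, so we put
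$$\tp(\Sigma):=\text{coefficient of }p^{1-\chi(\Sigma)}\text{ in }LG(\partial\Sigma;q,p).$$
L\'opez Neumann and van der Veen showed that this coefficient is multiplicative under plumbing \cite{LNV:plumbing}. Together with Anghel, they then extended this to all Murasugi sums \cite[Theorem 1]{ALNV}. The purpose of this paper is to give a simpler proof of the latter result.

\begin{Theorem}\label{thm:main}
If $\Sigma$ is a Murasugi sum of Seifert surfaces $\Sigma_1$ and $\Sigma_2$, then
$$\tp(\Sigma)=\tp(\Sigma_1)\cdot\tp(\Sigma_2).$$
In particular, if $\Sigma_1,\Sigma_2$ are genus-minimizing and $L=\partial\Sigma$, $L_i=\partial\Sigma_i$, then
$$\tLG(L,q)=\tLG(L_1,q)\cdot\tLG(L_2,q).$$
\end{Theorem}

A Seifert surface is \emph{genus-minimizing} if it maximizes $\chi$ among the Seifert surfaces with the same oriented boundary, and $\tLG(L,q)$ stands for $\tp(\Sigma)$ with $\Sigma$ any such surface for $L$. The second assertion follows from the first by Gabai's theorem that a Murasugi sum of genus-minimizing surfaces is genus-minimizing \cite{Gabai1,Gabai2}. Apart from this, we quote only the facts that go into the definition of $LG$. The genus bound is not assumed.
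\medskip

The idea is as follows. Seen from the side of the summing polygon, the two summands show opposite faces to the viewer, so one of them must be turned over by a half twist in each of its attaching bands. The operator of a half twist is an $R$-matrix. Its diagonal factor attains its highest degree in $p$ on a single basis vector, so in top degree each attaching band carries only one state. Hence the top coefficient is a function of the first summand times a function of the second. Replacing either summand by a disk identifies these two functions.
\medskip

We now compare this with earlier work. The proof in \cite{ALNV} adapts an argument for the Akutsu-Deguchi-Ohtsuki (ADO) invariants \cite{LNV:ADO}. It expands a universal invariant of a bottom tangle in a reordered PBW basis, and evaluates the highest terms by a cutting lemma that is checked by computer. It then uses the symmetry $p\mapsto p^{-1}$ to control the other end of the polynomial, and a skein relation to reach disconnected surfaces. None of these steps occurs below.

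We do keep two ideas from this line of work. One is to cut a Murasugi sum into a lower and an upper tangle and to show that, in top degree, a tangle is a multiple of a fixed tensor \cite{LNV:ADO,ALNV}. The other is that the generators of the quantum group act on $V_\alpha\ot V_\alpha^*$ by polynomials in $q^{-\alpha}$. This is the source of the genus bounds in \cite{LNV:genus,GL}, and our Proposition \ref{prop:bound} is a local, one-sided form of those bounds. The new ingredient is the half-twist lemma (Lemma \ref{lem:half}).
\medskip

By a different method, based on a determinant formula of Harper and Kohli \cite{HK}, Chrisman, Harper, Kohli and Tahar prove the special case of canonical surfaces summed along a Seifert circle \cite[Theorem 6.9]{CHKT}. They also report that Ballinger plans a proof of the general case from a state model. We have not seen a written account of that proof.

\subsection{Plan of the paper}
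Sections \ref{sec:super} and \ref{sec:LG} recall the definition of the invariant, in the conventions of \cite{ALNV}, and fix notation. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. At the end we note that the same proof removes the connectedness hypothesis from the $\fsl_2$ theorem of \cite{LNV:ADO}.

\section{The quantized Lie superalgebra}\label{sec:super}

\subsection{Quantum $\fsl(2|1)$}
Let $q$ be a variable, and let $a_{11}=2$, $a_{12}=a_{21}=-1$, $a_{22}=0$. The Hopf superalgebra $U_q(\fsl(2|1))$ has generators $E_i,F_i,K_i^{\pm1}$ for $i=1,2$, of which only $E_2$ and $F_2$ are odd. The $K_i$ commute with each other, and
$$K_iE_jK_i^{-1}=q^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q^{-a_{ij}}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},$$
with $[\,,]$ the super-commutator. The remaining relations are $E_2^2=F_2^2=0$ and two $q$-Serre relations, which we will not use. The $K_i$ are group-like, and
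\begin{equation}\label{eq:hopf}
\begin{aligned}
\Delta(E_i)&=E_i\ot K_i+1\ot E_i, &\qquad S(E_i)&=-E_iK_i^{-1},\\
\Delta(F_i)&=K_i^{-1}\ot F_i+F_i\ot1, &\qquad S(F_i)&=-K_iF_i.
\end{aligned}
\end{equation}
On a weight module we write $K_i=q^{H_i}$.

\subsection{The module $V$}
Fix an irrational number $\alpha$. We treat $z=q^\alpha$ as a second variable, so that $p=qz^2$, and we write $[x]=(q^x-q^{-x})/(q-q^{-1})$. The simple module $V=V_\alpha=V(0,\alpha)$ has a basis $v_0,v_1,v_2,v_3$, with $v_0,v_3$ even and $v_1,v_2$ odd, such that
\begin{equation}\label{eq:action}
\begin{aligned}
F_2v_0&=v_1, &\qquad F_1v_1&=v_2, &\qquad F_2v_2&=v_3,\\
E_2v_1&=[\alpha]v_0, & E_1v_2&=v_1, & E_2v_3&=[\alpha+1]v_2,
\end{aligned}
\end{equation}
and all other $E_iv_j$ and $F_iv_j$ vanish. The weights are $H_1v_j=\mu_jv_j$ and $H_2v_j=(\alpha+\nu_j)v_j$, where
\begin{equation}\label{eq:weights}
(\mu_0,\mu_1,\mu_2,\mu_3)=(0,1,-1,0),\qquad(\nu_0,\nu_1,\nu_2,\nu_3)=(0,0,1,1).
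\end{equation}
We give $V^*$ the dual basis $(v_j^*)$, and tensor products the product bases. All matrices refer to these bases.

\subsection{Braiding and duality}
Finite-dimensional weight modules form a ribbon category \cite{KhT,Yamane}. The braiding is
\begin{equation}\label{eq:braiding}
c=\tau\circ\HH\circ\Theta,\qquad \HH=q^{-H_1\ot H_2-H_2\ot H_1-2H_2\ot H_2},
\end{equation}
where $\tau$ is the flip of super-vector spaces and $\Theta$ is the quasi-$R$-matrix. All we need to know about $\Theta$ is that $\Theta-1$ is a $\Q(q)$-linear combination of terms $e\ot f$, with $e$ a nonempty word in the $E_i$ and $f$ a word in the $F_i$. On a given pair of modules only finitely many of these terms act nontrivially.

The duality maps of $V$ are
\begin{equation}\label{eq:duality}
\begin{aligned}
\lcoev(1)&=\sum\nolimits_jv_j\ot v_j^*, &\qquad \lev(v_k^*\ot v_j)&=v_k^*(v_j),\\
\rcoev(1)&=\sum\nolimits_j(-1)^{|v_j|}v_j^*\ot K_2^{2}v_j, & \rev(v_j\ot v_k^*)&=(-1)^{|v_j|}v_k^*(K_2^{-2}v_j),
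\end{aligned}
\end{equation}
and the twist acts on $V$ by the scalar $\theta=q^{-2\alpha^2-2\alpha}$.

\section{The Links-Gould invariant}\label{sec:LG}

\subsection{Definition}
Tangle diagrams are read from bottom to top. An upward strand carries $V$ and a downward strand carries $V^*$. For an oriented tangle diagram $T$ of writhe $w(T)$, let $F(T)$ be $\theta^{-w(T)}$ times its Reshetikhin-Turaev operator \cite{RT,Turaev}. Then $F(T)$ depends only on the isotopy class of the unframed tangle, and $F$ respects composition and tensor product. If $L$ is the closure of an upward $(1,1)$-tangle $L_o$, then
$$F(L_o)=LG(L;q,p)\cdot\id_V.$$
The scalar is independent of the choice of $L_o$ \cite{GPT} and lies in $\Z[q^{\pm1},p^{\pm1}]$ \cite{LG,Ishii}. It equals $1$ for the unknot.

\subsection{Leading terms}
Let $f$ be a linear map between tensor products of copies of $V$ and $V^*$. We write $f=O(p^d)$ if all matrix entries of $p^{-d}f$ lie in $\Q(q)[z^{-1}]$. In that case $[f]_d$ denotes the matrix over $\Q(q)$ obtained from $p^{-d}f$ by setting $z^{-1}=0$. If $f=O(p^d)$ and $g=O(p^e)$, then $f\circ g$ and $f\ot g$ are $O(p^{d+e})$, and
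\begin{equation}\label{eq:leading}
[f\circ g]_{d+e}=[f]_d\circ[g]_e,\qquad[f\ot g]_{d+e}=[f]_d\ot[g]_e.
\end{equation}
Since $K_2v_j=q^{\nu_j}zv_j$, the formulas \eqref{eq:duality} give
\begin{equation}\label{eq:cups}
\lcoev=O(1),\qquad\lev=O(1),\qquad\rcoev=O(p),\qquad\rev=O(p^{-1}).
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

The proof has three steps.
\begin{enumerate}
\item We examine two local operators. A crossing of two bands is $O(1)$, and a half twist is $O(p)$ with leading term of rank at most one.
\item We slice a surface into elementary pieces to bound the degree of its operator. With half twists added, the leading term becomes a multiple of a fixed tensor.
\item We apply this to the two halves of a Murasugi sum.
\end{enumerate}

\subsection{The modules $X$ and $X'$}
The two edges of a vertical band carry either $X=V\ot V^*$ or $X'=V^*\ot V$, according to which face of the band is visible. Put $z_1=1$ and $z_2=z$. By \eqref{eq:action} and \eqref{eq:weights},
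\begin{equation}\label{eq:onV}
z_i^{-1}E_i,\quad F_i,\quad(z_i^{-1}K_i)^{\pm1}\quad\text{are }O(1)\text{ on }V.
\end{equation}
An element $x$ acts on $V^*$ by the transpose of $S(x)$, up to signs of the entries. So \eqref{eq:hopf} and \eqref{eq:onV} show that
\begin{equation}\label{eq:onVdual}
E_i,\quad z_i^{-1}F_i,\quad(z_iK_i)^{\pm1}\quad\text{are }O(1)\text{ on }V^*.
\end{equation}

\begin{lemma}\label{lem:crossing}
The braiding $c_{X,X}$ and its inverse are $O(1)$.
\end{lemma}

\begin{proof}
Writing
$$\Delta(E_i)=z_i^{-1}E_i\ot z_iK_i+1\ot E_i,\qquad\Delta(F_i)=z_iK_i^{-1}\ot z_i^{-1}F_i+F_i\ot1,$$
we see from \eqref{eq:onV} and \eqref{eq:onVdual} that $E_i$ and $F_i$ are $O(1)$ on $X$. Hence $\Theta$ is $O(1)$ on $X\ot X$. The operator $\Theta-1$ raises the weight of the first factor, so it is nilpotent, and $\Theta^{-1}=\sum_{k\geq0}(1-\Theta)^k$ is $O(1)$ too. Finally, $H_1$ and $H_2$ have integer eigenvalues on $X$, so $\HH^{\pm1}$ is diagonal on $X\ot X$ with entries in $q^{\Z}$.
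\end{proof}

The braiding $c_{V^*,V}$ is a negative crossing of the two edges of a band. Thus the operator of the corresponding half-twisted band is
$$h=\theta\,c_{V^*,V}\colon X'\to X.$$

\begin{lemma}[Half-twist lemma]\label{lem:half}
We have $h=O(p)$, and the image of $[h]_1$ lies in the line spanned by $u=v_3\ot v_3^*$. That is, there is a linear form $\varphi$ on $X'$ such that $[h]_1(x)=\varphi(x)\,u$.
\end{lemma}

\begin{proof}
The $E_i$ are $O(1)$ on $V^*$ and the $F_i$ are $O(1)$ on $V$, so $\Theta$ is $O(1)$ on $V^*\ot V$. Put $\ell_j=\mu_j+2\nu_j$, so that $(\ell_0,\ell_1,\ell_2,\ell_3)=(0,1,1,2)$. By \eqref{eq:braiding}, $\HH$ multiplies $v_j^*\ot v_k$ by $q$ to the power
$$\mu_j(\alpha+\nu_k)+\mu_k(\alpha+\nu_j)+2(\alpha+\nu_j)(\alpha+\nu_k)\ \in\ 2\alpha^2+(\ell_j+\ell_k)\alpha+\Z.$$
Therefore $p^{-1}\theta\HH$ multiplies $v_j^*\ot v_k$ by $z^{\ell_j+\ell_k-4}$ times an integer power of $q$. The exponent of $z$ is zero for $j=k=3$ and negative otherwise. So $\theta\HH=O(p)$, and the image of $[\theta\HH]_1$ is spanned by $v_3^*\ot v_3$. Since $h=\tau\circ(\theta\HH)\circ\Theta$, the lemma follows from \eqref{eq:leading}.
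\end{proof}

\subsection{Surface tangles}
A \emph{surface tangle} is a compact oriented surface $S\subset\R^2\times[0,1]$, without closed components, that meets the bottom and top planes in finitely many disjoint segments of $\partial S$. We call these segments the \emph{feet} of $S$. We require that they lie in the plane of the diagram and that $S$ be vertical near them. Removing the interiors of the feet from $\partial S$ leaves an oriented tangle, whose operator we denote by $F(S)$. A foot is \emph{positive} if the edge of $S$ at its left end points upward, and \emph{negative} otherwise. So a positive foot carries $X$ and a negative foot carries $X'$.

\begin{proposition}\label{prop:bound}
Let $S$ be a surface tangle whose feet are all positive, and let $n$ be the number of its top feet. Then $F(S)=O(p^{\,n-\chi(S)})$.
\end{proposition}

\begin{proof}
We first put $S$ in the usual blackboard form. Keeping the feet fixed, shrink $S$ to a thin neighborhood of a spine that has vertices of valence $1$ and $3$ and an endpoint on each foot. Turn a small disk around each vertex so that it shows the same face as the feet. Since $S$ is oriented, every band now has an even number of half twists, and we replace each full twist by a curl. Then $S$ is the flat thickening of a diagram of its spine.

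Slicing this diagram horizontally builds $S$, by stacking and juxtaposition, from vertical bands and the five pieces in the table. A minimum of a band is a birth followed by a split, and a maximum is a merge followed by a death.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|c}
\text{piece}&\text{feet (bottom}\to\text{top)}&\text{operator}&n-\chi&\text{order}\\ \hline
\text{birth}&0\to1&\lcoev&0&O(1)\\
\text{merge}&2\to1&\id_V\ot\lev\ot\id_{V^*}&0&O(1)\\
\text{death}&1\to0&\rev&-1&O(p^{-1})\\
\text{split}&1\to2&\id_V\ot\rcoev\ot\id_{V^*}&1&O(p)\\
\text{crossing}&2\to2&c_{X,X}^{\pm1}&0&O(1)
\end{array}
$$
A crossing of two bands has writhe zero, so no power of $\theta$ appears. The last column comes from \eqref{eq:cups} and Lemma \ref{lem:crossing}. Thus the claim holds for each piece, and it clearly holds for a vertical band. The number $n-\chi$ is additive under juxtaposition. It is also additive under stacking, because gluing along $k$ feet removes $k$ top feet and lowers $\chi$ by $k$. The claim for $S$ follows.
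\end{proof}

\subsection{The main proposition}
For a surface tangle with negative feet, the half-twist lemma determines the leading term up to a scalar.

\begin{proposition}\label{prop:main}
Let $S$ be a surface tangle with no top feet and with $n$ bottom feet, all negative. Then $F(S)=O(p^{\,n-\chi(S)})$, and there is a scalar $b(S)\in\Q(q)$ such that
$$[F(S)]_{n-\chi(S)}=b(S)\cdot\varphi^{\ot n}.$$
\end{proposition}

\begin{proof}
Just above each foot, insert the half twist $h$ followed by its inverse. This presents $S$ as $n$ half-twisted bands with a surface tangle $S'$ stacked on top, where $S'$ has positive feet and $\chi(S')=\chi(S)$. So $F(S)=F(S')\circ h^{\ot n}$. As $S'$ has no top feet, $F(S')=O(p^{-\chi(S)})$ by Proposition \ref{prop:bound}. Lemma \ref{lem:half} and \eqref{eq:leading} now give the result, with $b(S)=[F(S')]_{-\chi(S)}(u^{\ot n})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
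By the definition of a Murasugi sum, there is a sphere that divides $S^3$ into balls $B_1,B_2$ and meets $\Sigma$ in a $2n$-gon $P$, with $\Sigma_i=\Sigma\cap B_i$. The closure $S_i$ of $\Sigma_i\setminus P$ is attached to $P$ along $n$ sides, its feet, and the feet of $S_1$ and $S_2$ alternate around $\partial P$.

Choose a corner at which the oriented curve $\partial P$ passes from a foot of $S_1$ to a foot of $S_2$. Narrow that foot of $S_2$ slightly, so that a short arc of $\partial P$ lies in $\partial\Sigma$, and place the point $\infty$ of $S^3=\R^3\cup\{\infty\}$ inside this arc. We may take $B_1$ and $B_2$ to be the lower and upper half-spaces, and $P$ to be a horizontal half-plane whose boundary is the $x$-axis, oriented from right to left. After an isotopy, $S_1$ and $S_2$ are surface tangles, where
\begin{itemize}
\item $S_1$ has the positive top feet $[1,2],[3,4],\dots,[2n-1,2n]$;
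\item $S_2$ has the negative bottom feet $[2,3],[4,5],\dots,[2n,2n+1]$.
\end{itemize}
The link $\partial\Sigma$ consists of the tangles of $S_1$ and $S_2$, the rays $(-\infty,1]$ and $[2n+1,\infty)$, and the point $\infty$. Bending the first ray up and the second ray down gives the $(1,1)$-tangle of Figure \ref{fig:sum}. Hence, as in \cite{LNV:ADO,ALNV},
\begin{equation}\label{eq:sum}
LG(\partial\Sigma)\cdot\id_V=\bigl(\id_V\ot F(S_2)\bigr)\circ\bigl(F(S_1)\ot\id_V\bigr),
\end{equation}
where we use $X^{\ot n}\ot V=V\ot(X')^{\ot n}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.8cm,>=stealth]
\fill[black!15] (1,-1) rectangle (2,0);
\fill[black!15] (3,-1) rectangle (4,0);
\fill[black!35] (2,0) rectangle (3,1);
\fill[black!35] (4,0) rectangle (5,1);
\draw[dashed] (0,0)--(6,0) node[right] {$P$};
\draw[thick,fill=white] (0.7,-1.8) rectangle (4.3,-1);
\draw[thick,fill=white] (1.7,1) rectangle (5.3,1.8);
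\node at (2.5,-1.4) {$S_1$};
\node at (3.5,1.4) {$S_2$};
\draw[thick,->] (1,-1)--(1,2.1);
\draw[thick,->] (2,1)--(2,-1);
\draw[thick,->] (3,-1)--(3,1);
\draw[thick,->] (4,1)--(4,-1);
\draw[thick,->] (5,-2.1)--(5,1);
\end{tikzpicture}
\caption{The boundary of a Murasugi sum, cut open, for $n=2$. The polygon $P$ is seen edge-on. The two shades are the two faces of $\Sigma$.}
\label{fig:sum}
\end{figure}

Put $d_i=n-\chi(S_i)$. Since $\chi(\Sigma)=1+\chi(S_1)+\chi(S_2)-2n$, we have $1-\chi(\Sigma)=d_1+d_2$. By Propositions \ref{prop:bound} and \ref{prop:main}, $F(S_i)=O(p^{d_i})$ for $i=1,2$, and taking leading terms in \eqref{eq:sum} gives
$$\tp(\Sigma)\cdot\id_V=b(S_2)\cdot\bigl(\id_V\ot\varphi^{\ot n}\bigr)\circ\bigl([F(S_1)]_{d_1}\ot\id_V\bigr).$$
The composite on the right does not involve $S_2$. Calling its first diagonal entry $a(S_1)$, we obtain
\begin{equation}\label{eq:factor}
\tp(S_1\cup P\cup S_2)=a(S_1)\,b(S_2).
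\end{equation}

This formula holds for every pair of surface tangles with the given feet. Let $D_i$ consist of $n$ half-disks with the same feet as $S_i$. Then $S_1\cup P\cup D_2$ is isotopic to $\Sigma_1$, the surface $D_1\cup P\cup S_2$ is isotopic to $\Sigma_2$, and $D_1\cup P\cup D_2$ is a disk. So \eqref{eq:factor} gives
$$\tp(\Sigma_1)=a(S_1)\,b(D_2),\qquad\tp(\Sigma_2)=a(D_1)\,b(S_2),\qquad1=a(D_1)\,b(D_2).$$
Therefore $\tp(\Sigma_1)\cdot\tp(\Sigma_2)=a(S_1)\,b(S_2)=\tp(\Sigma)$. The second assertion of the theorem follows by Gabai's theorem, as explained in the introduction. \qed

\begin{remark}
For the modules $V(k,\alpha)$ with $k\geq1$, the highest power of $z$ in the proof of Lemma \ref{lem:half} is attained on $(k+1)^2$ basis vectors instead of one, and the argument stops there. This is consistent with the failure of multiplicativity for the higher Links-Gould invariants observed in \cite{ALNV}.
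\end{remark}

\begin{remark}
The proof also applies to the $r$-th ADO invariant, defined from unrolled quantum $\fsl_2$ at $q=e^{\pi i/r}$ as in \cite{CGP}. There $V$ has highest weight $\lambda$ and basis $v_j=F^jv_0$ for $0\leq j\leq r-1$, with $Ev_j=[j][\lambda+1-j]v_{j-1}$. The coproduct and antipode have the form \eqref{eq:hopf}, the pivot is $K^{1-r}$, and the braiding has the form \eqref{eq:braiding} with $\HH=q^{H\ot H/2}$. Put $z=q^\lambda$, so that $\theta=q^{\lambda^2/2}z^{1-r}$, and replace $p$ by $z^{r-1}$. Then \eqref{eq:cups}, \eqref{eq:onV}, \eqref{eq:onVdual} and Lemma \ref{lem:crossing} hold for the same reasons as before. Moreover, $\theta\HH$ multiplies $v_j^*\ot v_k$ by $q^{-2jk}z^{j+k+1-r}$, so Lemma \ref{lem:half} holds with $u=v_{r-1}\ot v_{r-1}^*$. The rest of the proof is unchanged. Thus the coefficient of $z^{(r-1)(1-\chi(\Sigma))}$ in the ADO invariant of $\partial\Sigma$ is multiplicative under all Murasugi sums. For connected surfaces this is \cite[Theorem 1]{LNV:ADO}.
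\end{remark}

\end{document}
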